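\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\N}{\mathbb{N}}
\title{Lazard elimination, finite factorizations and limited codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We give a negative answer to the question of whether the codes of a finite
factorization of a free monoid are always limited. We construct a
factorization of $\{a,b\}^*$ with $139$ factors, one of which reproduces every
finite pattern of overlaps of every code. We also show that all the codes
are limited when there are at most five factors.
\end{abstract}
\tableofcontents

\section{Introduction}
A factorization of a free monoid is an ordered family of codes such that every
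word is, in exactly one way, an ordered product of words of these codes.
Sch\"utzenberger proved in~\cite{Schutzenberger1965} that the codes of a
factorization are circular. The best known factorizations come from Hall
sets and Lazard sets~\cite{Viennot1978}. They account for both classical
constructions of optimal comma-free codes of odd length. For the code of
Scholtz~\cite{Scholtz1969}, this is explained
in~\cite{BerstelPerrinReutenauer2010}. For the code of
Eastman~\cite{Eastman1965}, it is the main result of Perrin and
Reutenauer~\cite{PerrinReutenauer2018}.

Circularity forbids two decodings of a periodic message to stay out of phase
forever. A code is called limited when there is a uniform bound on the number
of steps during which two decodings can stay out of phase. Comma-free codes
are limited. So are the codes produced by finitely many steps of
Lazard elimination and, more generally, by iterated bisections.

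This leads to the question of whether the codes of every \emph{finite}
factorization are limited. Krob~\cite{Krob1987} proved that they are when there
are at most four factors. The general case is one of the research problems
which close the book of Berstel, Perrin and
Reutenauer~\cite{BerstelPerrinReutenauer2010}.

We show here that the answer is negative (Corollary~\ref{corollaryNotLimited}).
In fact, the finiteness of a factorization puts no restriction at all on the
finite patterns of overlaps of its codes. There is one factorization of
$\{a,b\}^*$, with $139$ factors, in which a single code exhibits every pattern
that occurs in any code (Theorem~\ref{theoremMain}). In the other direction, we
extend Krob's result to five factors (Theorem~\ref{theoremFive}). The least number
of factors of a counterexample thus lies between $6$ and $139$. We do not
determine it.

The proof turns the question into one about Gaussian elimination on the
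triangular matrix with all entries equal to $1$, where one may only subtract rows
and columns. The main new step shows that additions of columns can be simulated
by a bounded number of rounds of subtractions in a larger matrix. We then use two
ideas from algebraic $K$-theory. One is Whitehead's lemma (see~\cite{Milnor1971}),
of which we need a version with entries $0$ and $1$. The other is the telescoping
argument known as Eilenberg's swindle, in a finite form like the one used by Dennis
and Vaserstein~\cite{DennisVaserstein1988} to bound the length of products of
triangular matrices.

Section~\ref{sectionFactorizations} contains the definitions. In
Section~\ref{sectionLine}, we show that it is enough to factorize the factors of
words with distinct letters.

Accessible matrices are introduced in Section~\ref{sectionAccessible}, and the
simulation of additions is carried out in Section~\ref{sectionAdditions}. The
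telescoping argument is given in Section~\ref{sectionTelescoping}.

The main theorem is deduced in Section~\ref{sectionUniversal}. The final section,
which is independent of the construction, treats factorizations with few factors.

\section{Factorizations and limited codes}\label{sectionFactorizations}
Our general reference is~\cite{BerstelPerrinReutenauer2010}. Alphabets are
finite or countable, and $\varepsilon$ is the empty word. We write
$\underline{X}$ for the characteristic series of a set of words $X$.

\subsection{Factorizations}
A \emph{finite factorization} of $A^*$ is a sequence $(X_1,\ldots,X_n)$ of subsets
of $A^+$ such that
\begin{displaymath}
\underline{A^*}=(\underline{X_1})^*\,(\underline{X_2})^*\cdots(\underline{X_n})^*.
\end{displaymath}
Equivalently, each $X_i$ is a code and each word $w$ has a unique expression
$w=m_1m_2\cdots m_n$ with $m_i\in X_i^*$. We call $m_i$ the $i$-th
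\emph{component} of $w$. We allow a code to be empty, since empty codes can be
discarded.

\begin{example}\label{exampleLazard}
For $a\in A$, the pair $(a^*(A\setminus a),\{a\})$ is a factorization. Passing from
$A$ to $a^*(A\setminus a)$ is one step of Lazard elimination. Set $Z_1=A$ and
$Z_{i+1}=z_i^*(Z_i\setminus z_i)$ with $z_i\in Z_i$. After $k$ steps, one obtains the
finite factorization $A^*=Z_{k+1}^*z_k^*\cdots z_1^*$.
\end{example}

We will use the fact that, for a code $X$, the submonoid $X^*$ is \emph{stable}:
\begin{equation}
x,\ xy,\ yz,\ z\in X^*\ \Rightarrow\ y\in X^*.\label{eqStable}
\end{equation}

\subsection{Limited codes}
A code $X$ is \emph{$(p,q)$-limited} if, for all words $u_0,u_1,\ldots,u_{p+q}$,
\begin{displaymath}
u_{j-1}u_j\in X^*\quad(1\le j\le p+q)\quad\Rightarrow\quad u_p\in X^*.
\end{displaymath}
It is \emph{limited} if it is $(p,q)$-limited for some $p,q\ge0$. Comma-free codes are
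limited and limited codes are circular. For recognizable codes, being limited is
equivalent to being circular~\cite[Section 7.2]{BerstelPerrinReutenauer2010}.
Hence a code of a factorization which is not limited cannot be recognizable.

\begin{example}\label{exampleChain}
On the alphabet $\{c_0,c_1,\ldots\}$, the prefix code
$Y=\{c_{j-1}c_j\mid j\ge1\}$ is not limited, as one sees by taking $u_j=c_j$.

This code is not itself a term of a finite factorization. Indeed, each letter $c_j$
would belong to some $X_{k(j)}\ne Y$. If $k(j-1)\le k(j)$, the word $c_{j-1}c_j$
would have two expressions. Thus $k(0)>k(1)>\cdots$, which is impossible. We will
obtain the same pattern with long words in place of the letters $c_j$.
\end{example}

\section{Factorizations of a line}\label{sectionLine}
A \emph{line} is a finite totally ordered set, whose elements are called points.
A matrix on a line $P$ has its rows and its columns indexed by $P$. Such a matrix
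is \emph{binary} if it is upper triangular, with entries in $\{0,1\}$ and with all
diagonal entries equal to $1$. We denote by $J_P$ the binary matrix with
$J_P(s,t)=1$ for all $s\le t$.

A \emph{graph} on $P$ is a strictly upper triangular matrix $G$ with entries in
$\N$. We view $G(s,t)$ as a number of edges from $s$ to $t$. The \emph{star}
$G^*=(I-G)^{-1}=I+G+G^2+\cdots$ counts the paths of $G$.

A \emph{factorization of the line} $Q$ is a sequence $(G_1,\ldots,G_n)$ of graphs such
that
\begin{displaymath}
J_Q=G_1^*G_2^*\cdots G_n^*.
\end{displaymath}
We say that the edges of $G_i$ have \emph{level} $i$. The equation means that for
all $s\le t$ there is exactly one path from $s$ to $t$ along which the levels are
nondecreasing. We call it the \emph{ordered path} from $s$ to $t$.

Consider a countable family of disjoint lines. Let $B$ be the alphabet whose letters
are the pairs of consecutive points of one of these lines. For $s\le t$ in the same
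line, let $[s,t]\in B^*$ be the word read from $s$ to $t$.

\begin{proposition}\label{propositionExtension}
Assume that each line of the family is given a factorization $(G_1,\ldots,G_n)$,
with the same $n$. Then there is a factorization $(X_1,\ldots,X_n)$ of $B^*$ such
that, for $s\le t$ in one of the lines and $1\le i\le n$,
\begin{displaymath}
[s,t]\in X_i^*\iff G_i^*(s,t)=1.
\end{displaymath}
\end{proposition}
\begin{proof}
A \emph{run} is a word $[s,t]$ with $s<t$. Every word of $B^*$ is uniquely the
product of its maximal runs. The \emph{rank} of the run $[s,t]$ is the level of the
first edge of the ordered path from $s$ to $t$. We identify an edge $(s,t)$ with the
run $[s,t]$.

Let $D_i$ be the set of words all of whose maximal runs have rank at least $i$. Thus
$D_1=B^*$ and $D_{n+1}=\{\varepsilon\}$. Let $X_i$ be the set of words $vg$ where
$v\in D_{i+1}$, where $g$ is an edge of level $i$, and where $g$ is the last maximal run of
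$vg$. We claim that
\begin{equation}
\underline{D_i}=\underline{D_{i+1}}+\underline{X_i}\ \underline{D_i}.\label{eqD}
\end{equation}

Let $w\in D_i\setminus D_{i+1}$. Write $w=vrw'$, where $r$ is the first maximal run of
rank $i$. Write $r=gr'$, where $g$ is the first edge of the ordered path of $r$. Then
$r'$ is empty or has rank at least $i$. Hence $vg\in X_i$ and $r'w'\in D_i$.

Conversely, let $vg\in X_i$ and $w''\in D_i$. Let $r'$ be the first maximal run of
$w''$ if it begins at the point where $g$ ends, and let $r'=\varepsilon$ otherwise. The
maximal runs of $vgw''$ are those of $v$, then $gr'$, then the remaining ones of
$w''$. The edge $g$ followed by the ordered path of $r'$ has nondecreasing levels, so
it is the ordered path of $gr'$. Thus $vgw''\in D_i\setminus D_{i+1}$, and the previous
paragraph applied to this word gives back $vg$ and $w''$. This proves~\eqref{eqD}.

It follows that $\underline{D_i}=(\underline{X_i})^*\,\underline{D_{i+1}}$ for all $i$, and
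so $(X_1,\ldots,X_n)$ is a factorization of $B^*$. Finally, the nonempty factors of a
run are runs, and a run is in $X_i$ if and only if it is an edge of level $i$. This
gives the last assertion.
\end{proof}

\begin{example}
Let $Q=\{0,1,2\}$, with the edge $(1,2)$ of level $1$ and the edges $(0,1)$, $(0,2)$ of
level $2$. With $a=[0,1]$ and $b=[1,2]$, we obtain the bisection $X_1=(a^+b)^*b$,
$X_2=\{a,ab\}$.
\end{example}

\section{Accessible matrices}\label{sectionAccessible}
We now look for factorizations of a line in which one of the graphs is prescribed.
We write $\delta_s$ for the unit vector at the point $s$, and we identify a vector
with entries in $\{0,1\}$ with its support. Inequalities between matrices or
vectors are taken entrywise.

\subsection{Eliminations}
A \emph{row elimination} replaces a matrix $D$ by $(I-G)D$, where $G$ is a graph. It
subtracts from each row a combination of later rows with coefficients in $\N$, all
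rows being treated simultaneously. A \emph{column elimination} replaces $D$ by
$D(I-G)$. It subtracts from each column a combination of earlier columns.

A point is \emph{isolated} in a matrix if its row and its column are both unit
vectors. If $D$ is a matrix on $P$ and if $Q$ is a line containing $P$ with the same
order, we denote by $D\oplus I$ the matrix on $Q$ which extends $D$ and in which the
points of $Q\setminus P$ are isolated.

Assume that the rows of some points of a binary matrix are unit vectors. Then a single row
elimination makes all these points isolated and leaves the other columns unchanged.
We say that it \emph{clears} these points. In the same way, a single column
elimination clears points whose columns are unit vectors.

A binary matrix $D$ on $P$ is \emph{$(l,r)$-accessible} if, for some line $Q\supset P$,
one can transform $J_Q$ into $D\oplus I$ by $l$ row eliminations and $r$ column
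eliminations. Equivalently,
\begin{equation}
J_Q=L\,(D\oplus I)\,R,\label{eqAccessible}
\end{equation}
where $L$ is a product of $l$ stars and $R$ is a product of $r$ stars. The property
is invariant under isomorphisms of lines. It is also transitive in the following sense. If
$D$ is $(l,r)$-accessible and if $l'$ row eliminations and $r'$ column eliminations
transform $D$ into $D'\oplus I$, then $D'$ is $(l+l',r+r')$-accessible.

If $G^*$ is $(l,r)$-accessible, then~\eqref{eqAccessible} is a factorization of $Q$
whose edges of level $l+1$ are exactly those of $G$. Our goal is to obtain this with
$l,r$ independent of $G$.

\subsection{Prescribed columns}
The first lemma says that a column can be chosen freely, provided the corresponding
row copies the next one.

\begin{lemma}\label{lemmaColumns}
Let $Q$ be a line and let $Z\subset Q$ be such that each $z\in Z$ has a successor $z^+$
and $z^+\notin Z$. Let $F$ be a binary matrix on $Q$ such that
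\begin{enumerate}
\item[(i)] the columns of the points of $Q\setminus Z$ are those of $J_Q$,
\item[(ii)] for $z\in Z$, the row of $z$ is the sum of $\delta_z$ and of the row of $z^+$.
\end{enumerate}
Then $F$ is $(3,3)$-accessible.
\end{lemma}
\begin{proof}
Call the points of $Q\setminus Z$ \emph{plain}. For each $z\in Z$ and each plain point
$u<z$ with $F(u,z)=0$, take two new points $p(u,z)$ and $q(u,z)$, the second being the
successor of the first. Insert all the pairs attached to $z$, in any order,
immediately before $z$. Let $\hat Q$ be the resulting line. All intervals below are
taken in $\hat Q$.

For a plain point $u$, let $u^\circ$ be the previous plain point and let
$K_u=(u^\circ,u]$. If there is no previous plain point, $K_u$ is the set of points
$\le u$ and the term involving $u^\circ$ is omitted below. The sets $K_u$, called
\emph{blocks}, partition $\hat Q$. The block of $z^+$ consists of the new points
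attached to $z$, followed by $z$ and $z^+$. The other blocks are singletons.

Starting from $J_{\hat Q}$, we perform three column eliminations. Here $p=p(u,z)$ and
$q=q(u,z)$.
\begin{enumerate}
\item Subtract column $u$ from column $p$. Column $p$ becomes $(u,p]$.
\item Subtract columns $p$ and $u^\circ$ from column $q$. Column $q$ becomes
$K_u\cup\{q\}$.
\item Subtract from column $z$ all the columns $q(u,z)$. Column $z$ becomes the set of
points $\le z$ which are not in one of the sets $K_u\cup\{q(u,z)\}$.
\end{enumerate}
The matrix obtained is binary. By (i) and (ii), its restriction to $Q\times Q$ is $F$.

Let us describe the rows in the block of $z^+$. A column belonging to a later block
either contains this block or is disjoint from it. Thus all these rows agree with the row
$\rho$ of $z^+$ to the right of $z^+$. Let $\Pi$ be the set of points $p(u,z)$ attached
to $z$. The columns inside the block show that
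\begin{align*}
\text{row }z&=\{z\}\cup\rho,\\
\text{row }p&=\{p'\in\Pi\mid p'\ge p\}\cup\{z\}\cup\rho,\\
\text{row }q&=\{q\}\cup\{p'\in\Pi\mid p'>q\}\cup\rho.
\end{align*}
We now perform three row eliminations.
\begin{enumerate}
\item[4.] Subtract from row $p$ the row of the next point of $\Pi\cup\{z\}$, and from
row $q$ the row of $z^+$. Row $p$ becomes $\{p\}$ and row $q$ becomes
$\{q\}\cup\{p'\in\Pi\mid p'>q\}$.
\item[5.] Clear the points $p$. Row $q$ becomes $\{q\}$.
\item[6.] Clear the points $q$.
\end{enumerate}
These steps do not change the restriction to $Q\times Q$, so the result is $F\oplus I$.
\end{proof}

\subsection{Clones}
We next transfer this freedom from $J_Q$ to an arbitrary accessible matrix.

Let $D$ be a binary matrix on $P$ and let $S\subset P$. For each $s\in S$, let $g_s$ be
a column vector with entries in $\{0,1\}$ such that
\begin{enumerate}
\item[(a)] the support of $g_s$ consists of points $<s$,
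\item[(b)] $g_s$ is bounded above by some column of $D$.
\end{enumerate}
Insert a new point $s'$ immediately before each $s\in S$. Give $s'$ the column
$\delta_{s'}+g_s$ and the row $\delta_{s'}$, and then add row $s$ to row $s'$ for all
$s\in S$. We say that the resulting binary matrix is obtained from $D$ by
\emph{cloning the rows} of $S$, with the vectors $g_s$.

Symmetrically, let $h_s$ be a row vector with entries in $\{0,1\}$, supported by
points $>s$ and bounded above by some row of $D$. Insert a new point immediately after each
$s\in S$. Give it a unit column and, as its row, its unit vector plus $h_s$. Then add column $s$
to its column. We call this \emph{cloning the columns} of $S$, with the vectors $h_s$.

\begin{lemma}\label{lemmaClones}
If $D$ is $(l,r)$-accessible, a matrix $D^+$ obtained from $D$ by cloning rows or by
cloning columns is $(l+3,r+3)$-accessible.
\end{lemma}
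\begin{proof}
Transposing and reversing the order preserves the matrices $J_Q$ and exchanges rows
with columns. It is thus enough to treat the cloning of rows.

Take $Q,L,R$ as in~\eqref{eqAccessible}, and insert each $s'$ immediately before $s$ in
$Q$. Let $S'$ be the set of new points. We write matrices on $Q\cup S'$ in blocks
indexed by $Q$ and $S'$. Let $H$ be the $Q\times S'$ matrix whose columns are the
$g_s$, extended by zeros. Let $C$ be the $S'\times Q$ matrix with $C(s',s)=1$ and zeros
elsewhere. Then
\begin{displaymath}
D^+\oplus I=T\begin{pmatrix}D\oplus I&H\\0&I\end{pmatrix},\qquad\text{where}\quad
T=\begin{pmatrix}I&0\\C&I\end{pmatrix}.
\end{displaymath}
Set
\begin{displaymath}
F=T\begin{pmatrix}J_Q&LH\\0&I\end{pmatrix}.
\end{displaymath}
Since $R\ge I$, we have $L(D\oplus I)\le J_Q$. By (b), the entries of $Lg_s$ are therefore
$0$ or $1$. By (a), its support consists of points $<s'$. Hence $F$ is binary and
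satisfies the hypotheses of Lemma~\ref{lemmaColumns} with $Z=S'$. So $F$ is
$(3,3)$-accessible.

On the other hand,
\begin{displaymath}
F=\bigl(T(L\oplus I)T^{-1}\bigr)\,(D^+\oplus I)\,(R\oplus I).
\end{displaymath}
For any graph $G$ on $Q$, the matrix
\begin{displaymath}
T\begin{pmatrix}G&0\\0&0\end{pmatrix}T^{-1}=\begin{pmatrix}G&0\\CG&0\end{pmatrix}
\end{displaymath}
is a graph on $Q\cup S'$. Thus $T(L\oplus I)T^{-1}$ is a product of $l$ stars, and
$R\oplus I$ is a product of $r$ stars. The result follows by transitivity.
\end{proof}

\section{Additions and subtractions}\label{sectionAdditions}
A graph $G$ is \emph{elementary} if no point is both the end of an edge and the origin
of an edge. In this case $(I+G)^{-1}=I-G$. Let $D$ and $D'$ be \emph{binary} matrices on
the same line. If $D'=D(I+G)$ with $G$ elementary, we say that $D'$ is obtained from
$D$ by an \emph{addition}, and that $D$ is obtained from $D'$ by a \emph{subtraction}.

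A subtraction is a column elimination, but an addition is not. To simulate it, we will
move the matrix to a new copy of its line. Condition (b) above will be guaranteed by
an extra column. For a binary matrix $D$ on $P$, let $\overline{D}$ be obtained by adjoining a
last point $\omega$ whose column has all its entries equal to $1$.

\begin{proposition}\label{propositionAddition}
Assume that $\overline{D}$ is $(l,r)$-accessible.
\begin{enumerate}
\item[(i)] If $E$ is obtained from $D$ by a subtraction, then $\overline{E}$ is
$(l,r+1)$-accessible.
\item[(ii)] If $E$ is obtained from $D$ by an addition, then $\overline{E}$ is
$(l+7,r+9)$-accessible.
\end{enumerate}
\end{proposition}
\begin{proof}
Assertion (i) is clear, since the subtraction does not involve the column $\omega$.

For (ii), let $E=D(I+G)$ and let $V$ be the set of ends of edges of $G$. Denote by
$d_x$ and $e_x$ the columns of index $x$ of $D$ and $E$. Then $e_x=d_x$ for $x\notin V$.
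Since $G$ is elementary, for $x\in V$ we have
\begin{equation}
e_x=d_x+\sum_{v\notin V}G(v,x)\,d_v.\label{eqAddition}
\end{equation}

We first clone the rows of all the points of $P$ in $\overline{D}$, with the vectors
$g_x=e_x-\delta_x$. This is allowed because $E$ is binary, so that $g_x$ is bounded by
the column $\omega$. Let $P'=\{x'\mid x\in P\}$ be the set of new points. For a vector
$f$ on $P$, let $f'$ be its copy on $P'$. In the new matrix, column $\omega$ has all
its entries equal to $1$ and
\begin{displaymath}
\text{column }x'=e_x'+e_x-\delta_x,\qquad \text{column }x=d_x'+d_x.
\end{displaymath}

Next we clone the columns of the points $x'$ with $x\in V$, with the vectors
$h_{x'}=\delta_x$. This is allowed because $x'<x$ and $\delta_x$ is bounded by row $x$.
It creates for each $x\in V$ a point $x''$ with $x'<x''<x$, whose row is $\{x'',x\}$. For
$x\in V$ we now have
\begin{displaymath}
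\text{column }x''=\delta_{x''}+e_x'+e_x-\delta_x,\qquad
\text{column }x=\delta_{x''}+d_x'+d_x,
\end{displaymath}
and the other columns are unchanged. By Lemma~\ref{lemmaClones}, this matrix is
$(l+6,r+6)$-accessible. We apply four eliminations to it.
\begin{enumerate}
\item For $x\in V$, subtract from column $x''$ the columns $v$, with coefficients
$G(v,x)$. These points $v$ are smaller than $x''$ and are not in $V$.
By~\eqref{eqAddition}, column $x''$ becomes $\delta_{x''}+d_x'+d_x-\delta_x$.
\item For $x\in V$, subtract column $x''$ from column $x$. For $x\in P\setminus V$,
subtract column $x'$ from column $x$. In both cases, column $x$ becomes $\delta_x$.
Row $x''$ is now $\{x''\}$.
\item Clear the points of $P$ by a column elimination.
\item Clear the points $x''$ by a row elimination.
\end{enumerate}
All points outside $P'\cup\{\omega\}$ are now isolated. Column $x'$ is $e_x'$ and column
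$\omega$ is $P'\cup\{\omega\}$. We have thus obtained a copy of $\overline{E}$, using one
more row elimination and three more column eliminations.
\end{proof}

\section{A telescoping argument}\label{sectionTelescoping}
Let $P$ be a line and let $\Theta$ be a line whose points we call \emph{tracks}. We order
$P\times\Theta$ lexicographically, comparing first the points of $P$. A matrix on
$P\times\Theta$ is written in blocks indexed by the tracks, each block being a matrix on
$P$. It is upper triangular exactly when all its blocks are upper triangular and those
below the diagonal are strictly so.

For a graph $G$ on $P$, we define a matrix on two tracks by
\begin{displaymath}
N(G)=\begin{pmatrix}I&I\\G&I\end{pmatrix}.
\end{displaymath}
It plays the role of the inverse $I-G$ of $G^*$, without having negative entries.
The following is the version of Whitehead's lemma that we need.

\begin{lemma}\label{lemmaWhitehead}
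Let $G$ be a graph such that $E=G^*$ is binary. On three tracks $\alpha<\beta<\gamma$,
consider the direct sum of $N(G)$, on the tracks $\alpha,\gamma$, and of $E$, on the
track $\beta$, namely
\begin{displaymath}
\begin{pmatrix}I&0&I\\0&E&0\\G&0&I\end{pmatrix}.
\end{displaymath}
It can be transformed into the identity by a sequence of $2$ additions and $5$
subtractions, whose order does not depend on $G$.
\end{lemma}
\begin{proof}
Let $c_\alpha,c_\beta,c_\gamma$ be the three block columns. Since $GE=EG=E-I$, the
following operations have the indicated results.
\begin{displaymath}
\begin{array}{lll}
1.&\text{add }c_\beta\text{ to }c_\gamma&c_\gamma=(I,E,I)\\
2.&\text{subtract }c_\beta G\text{ from }c_\gamma&c_\gamma=(I,I,I)\\
3.&\text{add }c_\alpha E\text{ to }c_\beta&c_\beta=(E,E,E-I)\\
4.&\text{subtract }c_\gamma(E-I)\text{ from }c_\beta\quad&c_\beta=(I,I,0)\\
5.&\text{subtract }c_\beta\text{ from }c_\gamma&c_\gamma=(0,0,I)\\
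6.&\text{subtract }c_\gamma G\text{ from }c_\alpha&c_\alpha=(I,0,0)\\
7.&\text{subtract }c_\alpha\text{ from }c_\beta&c_\beta=(0,I,0)
\end{array}
\end{displaymath}
Each operation goes from one track to a different one. When it goes from a later track
to an earlier one (steps 4 and 6), its coefficient is strictly upper triangular. Each is
thus given by an elementary graph. As $G\le E-I$, all the matrices encountered are binary.
\end{proof}

Read backwards, the lemma creates $N(G)$ and $G^*$ from the identity by $5$ additions
and $2$ subtractions. Both sequences can be run simultaneously on any number of disjoint
triples of tracks, because a union of elementary graphs on disjoint sets is elementary.
We now create many such pairs and cancel them with a shift.

\begin{theorem}\label{theoremAccessible}
Let $G$ be a graph on a line $P$. If $G^*$ is binary, then it is $(57,80)$-accessible.
\end{theorem}
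\begin{proof}
Let $P=\{1,\ldots,m\}$. For $0\le i\le m$, let $G_i$ be the graph formed of the edges of
$G$ which end at a point $\le i$, and set $E_i=G_i^*$. Each $E_i$ is binary since
$E_i\le G^*$. Moreover $E_0=I$ and $E_m=G^*$. In a path of $G_i$, an edge ending at $i$ can
only be the last one. Hence
\begin{equation}
E_i=E_{i-1}(I+G_i-G_{i-1}),\label{eqShift}
\end{equation}
and the graph $G_i-G_{i-1}$ is elementary.

We use the tracks
\begin{displaymath}
\alpha_1<\cdots<\alpha_m<\beta_0<\beta_1<\cdots<\beta_m<\gamma_1<\cdots<\gamma_m,
\end{displaymath}
and we start from the identity matrix on $P\times\Theta$. The matrix $\overline{I}$ is
$(0,1)$-accessible. Indeed, it is obtained from $J_{(P\times\Theta)\cup\{\omega\}}$ by
subtracting the preceding column from each column other than the first and the last. We
proceed in three stages.
\begin{enumerate}
\item Apply Lemma~\ref{lemmaWhitehead} backwards to the triples
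$(\alpha_i,\beta_i,\gamma_i)$ with the graphs $G_i$, for $1\le i\le m$. This takes $5$
additions and $2$ subtractions. We obtain the direct sum of the matrices $N(G_i)$, on the
tracks $\alpha_i,\gamma_i$, and of the matrices $E_i$, on the tracks $\beta_i$. This includes
$E_0=I$ on $\beta_0$.
\item Using~\eqref{eqShift}, replace $E_{i-1}$ by $E_i$ on the track $\beta_{i-1}$, for
$1\le i\le m$. This is a single addition.
\item Apply Lemma~\ref{lemmaWhitehead} to the triples $(\alpha_i,\beta_{i-1},\gamma_i)$ with
the graphs $G_i$, for $1\le i\le m$. This takes $2$ additions and $5$ subtractions.
\end{enumerate}
The track $\beta_m$ is not involved in the last two stages, and all points of the other
tracks are now isolated. The resulting matrix is therefore $G^*\oplus I$.

We have used $8$ additions and $7$ subtractions. By Proposition~\ref{propositionAddition},
the matrix $\overline{G^*\oplus I}$ is $(l,r)$-accessible with $l=8\cdot7=56$ and
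$r=1+8\cdot9+7=80$. One more row elimination clears $\omega$.
\end{proof}

\section{A universal code}\label{sectionUniversal}
We can now prove the main result.

\begin{theorem}\label{theoremMain}
Let $A$ be an alphabet with at least two letters. There is a factorization
$(X_1,\ldots,X_{139})$ of $A^*$ in which the code $U=X_{58}$ has the following property. For
every code $Y$, on any alphabet, and all nonempty words $v_1,\ldots,v_m$ on this alphabet,
there are words $u_1,\ldots,u_m\in A^+$ such that, for $1\le i\le j\le m$,
\begin{displaymath}
u_i\cdots u_j\in U^*\iff v_i\cdots v_j\in Y^*.
\end{displaymath}
\end{theorem}
\begin{proof}
Consider all graphs $G$ on the lines $\{0,\ldots,m\}$, $m\ge1$, whose star is binary. There
are countably many. By Theorem~\ref{theoremAccessible}, for each of them there is a line
$Q_G$ with a factorization into $57+1+80=138$ graphs, whose term of level $58$ is a copy of
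$G$. Take these lines disjoint and apply Proposition~\ref{propositionExtension}. We obtain a
factorization $(X_1,\ldots,X_{138})$ of $B^*$, where $B$ is countably infinite.

Choose $a\in A$ and identify $B$ with the countably infinite code $a^*(A\setminus a)$. By
Example~\ref{exampleLazard}, setting $X_{139}=\{a\}$ gives a factorization of $A^*$.

Let $Y$ and $v_1,\ldots,v_m$ be given. Let $E$ be the binary matrix on $\{0,\ldots,m\}$ such
that, for $i\le j$, one has $E(i,j)=1$ if and only if $v_{i+1}\cdots v_j\in Y^*$. Let $G$
have an edge $(i,j)$ when $i<j$, $E(i,j)=1$, and there is no $k$ with $i<k<j$ and
$E(i,k)=E(k,j)=1$.

We verify that $G^*=E$. If $E(i,j)=0$, there is no path from $i$ to $j$, since $Y^*$ is a
submonoid. If $E(i,j)=1$, let $K$ be the set of $k$ such that $E(i,k)=E(k,j)=1$.
By~\eqref{eqStable}, we have $E(k,k')=1$ for all $k\le k'$ in $K$. Thus consecutive elements
of $K$ are joined by an edge, and nonconsecutive ones are not. Every path from $i$ to $j$ stays
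in $K$, so there is exactly one.

Let $t_0<\cdots<t_m$ be the points of $Q_G$ which carry the copy of $G$, and set
$u_j=[t_{j-1},t_j]$. By Proposition~\ref{propositionExtension}, the word
$u_i\cdots u_j=[t_{i-1},t_j]$ is in $U^*$ if and only if $G^*(i-1,j)=1$, that is, if and only
if $v_i\cdots v_j\in Y^*$.
\end{proof}

\begin{corollary}\label{corollaryNotLimited}
On every alphabet with at least two letters, there is a finite factorization one of whose
codes is not limited.
\end{corollary}
\begin{proof}
Let $p,q\ge0$. Apply Theorem~\ref{theoremMain} to the code $Y$ of Example~\ref{exampleChain}
and to the letters $c_0,\ldots,c_{p+q}$. We obtain words $u_0,\ldots,u_{p+q}$ such that
$u_{j-1}u_j\in U^*$ for $1\le j\le p+q$, although $u_p\notin U^*$. Thus $U$ is not
$(p,q)$-limited.
\end{proof}

The code $U$ is nevertheless circular, by Sch\"utzenberger's theorem. There is no conflict,
because the words $u_j$ need not be equal when the words $v_j$ are. Periodic patterns are
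reproduced by nonperiodic sequences of words.

\section{Factorizations with few factors}\label{sectionFew}
We end by showing that a code which is not limited must be far from both ends of the
factorization, and that five factors are not enough.

Fix a factorization $(X_1,\ldots,X_n)$ and set $M_k=X_k^*$. A component is
\emph{trivial} if it is empty. We will use the following remark and its mirror image.
\begin{quote}
$(\ast)$ If the first component of a word is trivial, the same holds for all its prefixes.
\end{quote}
Indeed, if $w=mv$ with $m\in M_1$, the first component of $w$ is the product of $m$ and of
the first component of $v$.

Given words $u_0,u_1,\ldots$, we set $t_j=|u_0\cdots u_{j-1}|$, and we write $w[s,t]$ for the
factor of $u_0u_1\cdots$ lying between the positions $s$ and $t$.

\begin{proposition}\label{propositionOuter}
The codes $X_1,X_2$ are $(n,1)$-limited and the codes $X_{n-1},X_n$ are $(1,n)$-limited.
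\end{proposition}
\begin{proof}
By symmetry, it is enough to consider $X_i$ with $i\le2$. Let $u_0,\ldots,u_{n+1}$ be such
that $u_{j-1}u_j\in M_i$ for $1\le j\le n+1$, and assume that $u_n\notin M_i$.

For $j\le n+1$ and $t_j\le y\le t_{n+1}$, the word $w[t_j,y]$ is a prefix of a word of $M_i$.
By $(\ast)$, its components of index $<i$ are trivial. Consequently, if $e\in\{0,1\}$ has the
parity of $j$, the words $w[t_e,y]$ and $w[t_j,y]$ have the same components of index $>i$.

For $e\in\{0,1\}$ and $t_1\le y\le t_{n+1}$, let $h_e(y)$ be the largest index $>i$ of a
nontrivial component of $w[t_e,y]$, or $i$ if there is none. At $y=t_{n+1}$, one of
$h_0(y),h_1(y)$ is equal to $i$ and the other is larger, since $u_n\notin M_i$.

Assume that $y\ge t_j$ with $j\ge2$ and that $h_e(y)<h_f(y)=k$, where $\{e,f\}=\{0,1\}$. Let $x$
be the position at which the $k$-th component of $w[t_f,y]$ begins. One of $j-1,j$ has the
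parity of $f$, and so $x\ge t_{j-1}$. Clearly $h_f(x)<k$. If $h_e(x)\le k$, then
$w[t_e,y]=w[t_e,x]\,w[x,y]$ has a nontrivial $k$-th component, contradicting $h_e(y)<k$. Thus
$h_f(x)<k<h_e(x)$.

Starting from $y=t_{n+1}$, this step can be repeated $n$ times, and each time it increases
$\max(h_0,h_1)$. This is impossible since $h_0,h_1\le n$.
\end{proof}

\begin{theorem}\label{theoremFive}
In a factorization with at most five factors, all the codes are limited.
\end{theorem}
\begin{proof}
By Proposition~\ref{propositionOuter}, only the case of $X_3$ with $n=5$ remains. Set $M=M_3$.
We first show that if $u_{j-1}u_j\in M$ for $1\le j\le6$, then $u_2u_3u_4\in M$.

Let $m_1,\ldots,m_5$ be the components of $u_2u_3u_4=w[t_2,t_5]$. This word is a prefix of
$w[t_2,t_6]\in M$ and a suffix of $w[t_1,t_5]\in M$. Hence $m_1$ and $m_5$ are trivial. Let
$x\le y$ be the positions at which $m_3$ begins and ends.

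Assume that $m_2$ is nontrivial, and let $t\ge x$ be a position such that the first component
of $w[x,t]$ is trivial. Then the second component of $w[t_2,t]=m_2\,w[x,t]$ is nontrivial, and so
$w[t_2,t]\notin M$. We use this remark twice.

\paragraph{Case 1.} Exactly one of $m_2,m_4$ is nontrivial. By symmetry, assume that it is $m_2$.
Then $w[x,t_7]=m_3u_5u_6\in M$. By $(\ast)$, the remark applies to $t=t_6$. It gives
$w[t_2,t_6]\notin M$, a contradiction.

\paragraph{Case 2.} Both $m_2$ and $m_4$ are nontrivial. We have $x\le t_4$ or $y\ge t_3$, and by
symmetry we assume the former. Then $w[x,t_4]$ is a prefix of $m_3m_4$. By $(\ast)$, the remark
applies to $t=t_4$. It gives $u_2u_3\notin M$, a contradiction.

\medskip
Thus $u_2u_3u_4=m_3\in M$. Assume now that $u_{j-1}u_j\in M$ for $1\le j\le10$. Then $u_2u_3u_4$
and $u_6u_7u_8$ are in $M$, and so are $u_2u_3u_4u_5$ and $u_5u_6u_7u_8$. By~\eqref{eqStable}, we
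obtain $u_5\in M$. Hence $X_3$ is $(5,5)$-limited.
\end{proof}

\end{document}
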